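\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}{Conjecture}
\renewcommand{\theconj}{\Alph{conj}}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathcal A}
\newcommand{\les}{\lessapprox}
\newcommand{\step}[1]{\medskip\noindent\underline{#1}\ }

\title{Spectral projectors on the two-dimensional torus beyond the exponent $p=10$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Germain and Myerson conjectured the $L^2\to L^p$ norm of the projector onto frequencies within distance $\delta$ of the circle of radius $\lambda$ on the square torus. Demeter and Germain proved their bound, up to a factor $\lambda^\epsilon$, when $p\le 10$ or $\delta>\lambda^{-1/3}$. We cross both thresholds, without loss. The conjecture holds for every $p$ when $\delta>\lambda^{-20/59+\kappa}$, and up to an exponent strictly larger than $10$ when $\delta>\lambda^{-1/2+\kappa}$. The proofs combine a refined $L^6$ estimate for caps containing many lattice points with large value estimates on short arcs.
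\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Spectral projectors on thin annuli}
Let $\T^2=\R^2/\Z^2$ and $e(t)=e^{2\pi it}$. For $\lambda>2$ and $0<\delta<1$, let $\A=\A_{\lambda,\delta}$ be the annulus $\{\xi:\ ||\xi|-\lambda|<\delta\}$. Write $E'=E\cap\Z^2$ for $E\subset\R^2$. The spectral projector and its kernel are
$$
P_{\lambda,\delta}f(x)=\sum_{k\in\A'}\widehat f_k\,e(k\cdot x),\qquad \Phi_{\lambda,\delta}(x)=\sum_{k\in\A'}e(k\cdot x).
$$

\subsection{Two conjectures}
In both statements $p\ge2$, $\kappa>0$ and $\delta>\lambda^{-1+\kappa}$.

\begin{conj}[\cite{GM}]\label{cA}
$\|P_{\lambda,\delta}\|_{L^2\to L^p}\lesssim_{p,\kappa}\lambda^{\frac12-\frac2p}\delta^{\frac12}+(\lambda\delta)^{\frac14-\frac1{2p}}$.
\end{conj}

\begin{conj}[\cite{DG}]\label{cB}
$\|\Phi_{\lambda,\delta}\|_{L^p}\lesssim_{p,\kappa}\lambda^{1-\frac2p}\delta+(\lambda\delta)^{\frac12}$.
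\end{conj}

The two terms in Conjecture~\ref{cA} agree on the \emph{critical curve} $\delta=\lambda^{-\frac{p-6}{p+2}}$. The estimate at a point of this curve implies the estimate for all $p$ at the same $\delta$, by interpolation and Bernstein's inequality. An \emph{$\epsilon$ loss} means an additional factor $C_\epsilon\lambda^\epsilon$.

\subsection{Known results}
\begin{itemize}
\item Conjecture~\ref{cA} is Sogge's theorem \cite{Sogge} for $\delta\sim1$. It holds for $p\le6$, by Bourgain--Burq--Zworski \cite{BBZ} ($p=4$), Demeter--Germain \cite{DG} ($p<6$) and Pezzi \cite{Pezzi} ($p=6$, extending \cite{BHS}).
\item Demeter and Germain \cite[Theorem 1.3]{DG} proved it with $\epsilon$ loss if $p\le10$, if $\delta>\lambda^{-1/3}$, or if $p=\infty$. They also proved it without loss for $\delta>\lambda^{-\frac{10p-64}{29p-14}+\kappa}$, which goes below $\lambda^{-1/3}$ only when $p>178$.
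\item Germain, Myerson and Pezzi \cite[Theorems 1.4 and 1.5]{GMP} removed the $\epsilon$ loss for $\delta>\lambda^{-1/3+\kappa}$, and in the interior of the range treated in \cite{GM}.
\item Conjecture~\ref{cB} holds with $\epsilon$ loss if $p\le6$ or $\delta>\lambda^{-1/3}$ \cite[Theorem 1.4]{DG}.
\item For a single circle, Xie and Zhang \cite{XZ} recently obtained a uniform weak $L^6$ bound and a power saving for higher additive energies. Their arguments use that all the frequencies have the same length.
\end{itemize}
To our knowledge, Conjecture~\ref{cA} was open, even with $\epsilon$ loss, whenever $10<p\le178$ and $\delta<\lambda^{-1/3-\kappa}$. In particular, no point of the critical curve beyond $(p,\delta)=(10,\lambda^{-1/3})$ had been reached.

\subsection{Main results}
Set
$$
a(p)=\frac{10p-20}{29p-54}.
$$
This function is increasing, with $a(6)=\frac13$, $a(10)=\frac{20}{59}$ and $a(\infty)=\frac{10}{29}$.

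\begin{thm}\label{mainA}
There is an absolute constant $c_0>0$ such that, for $0<\kappa<\frac12$, Conjecture~\ref{cA} holds without loss in each of the following cases:
\begin{itemize}
\item[(i)] $6<p<10$ and $\delta>\lambda^{-1+\kappa}$;
\item[(ii)] $10\le p<\infty$ and $\delta>\lambda^{-a(p)+\kappa}$;
\item[(iii)] $10\le p\le10+c_0\kappa^4$ and $\delta>\lambda^{-\frac12+\kappa}$.
\end{itemize}
\end{thm}

The main points are (ii) and (iii). Part (i) is a by-product, close in spirit to the loss removal in \cite{GMP}. Part (ii) enlarges the known range for every finite $p>10$. It covers the critical curve for $p<6+\sqrt{320/19}=10.10\ldots$, and gives the conjecture for all $p$ when $\delta>\lambda^{-20/59+\kappa}$. Part (iii) shows that $p=10$ is not a barrier for any window polynomially wider than $\lambda^{-1/2}$.

\begin{thm}\label{mainB}
Conjecture~\ref{cB} holds without loss if $6<p<\infty$ and $\delta>\lambda^{-a(p)+\kappa}$.
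\end{thm}

The possibility of an extension of this kind was pointed out in \cite[Remark 4.7]{DG}.

\subsection{Ideas of the proofs and plan of the paper}

\subsubsection{Caps with many points}
In \cite{DG}, decoupling in $L^6$ is interpolated with an $L^\infty$ bound. At $p=10$, the resulting bound is the same for all classes of caps, whatever their number of lattice points, so all classes must be improved together. In Section~\ref{scaps} we treat caps with many points, by proving a reverse square function estimate in $L^6$ on arcs of a suitable length. The square function is then controlled by orthogonality of its oscillating part, an idea taken from the high-low method \cite{GMW}.

\subsubsection{Large values}
Section~\ref{skernel} bounds the kernel attached to a possibly very short arc. This controls large values through the Hal\'asz--Montgomery inequality \cite{Mont}. Splitting a function according to its height was used for spectral projectors in \cite{BHS,Pezzi,GMP}, and it is combined with exponential sums in dimension three in \cite{GMP}. Section~\ref{sproofs} deduces parts (i) and (ii), and Theorem~\ref{mainB}.

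\subsubsection{Caps with few points}
For $\delta<\lambda^{-10/29}$ our bound on the kernel of $P_{\lambda,\delta}$ is worse than the trivial one. In Section~\ref{ssparse} we instead select arcs on which the frequencies obey a Frostman condition, and embed each arc in a thicker annulus whose width depends on its number of points. This proves (iii).

\subsection{What remains open}
Both conjectures remain open in general, and our numerical gains are small. Two observations indicate the obstacles.

First, with the circle replaced by a parabola, the operator norm can be $\gtrsim\lambda^{\frac14-\frac3{2p}}$ \cite[Remark 4.8]{DG}. At $\delta=\lambda^{-1/2}$ this violates the conjectured bound for every $p>10$. So the exponent $\frac12$ in (iii) cannot be passed by an argument that does not distinguish the two curves.

Second, suppose that $n$ points of $\A'$ have second coordinate divisible by $q\le\lambda$. The sum of the corresponding exponentials is $\gtrsim n$ on $q$ discs of radius $\sim1/\lambda$. Where its first term dominates, Conjecture~\ref{cA} therefore implies $n\lesssim q^{-2/p}\lambda\delta$. This is a bound for lattice points near an ellipse which the divisor bound does not give.

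\subsection{Notation and tools}
Throughout, $\lambda$ is large and
$$
N=\lambda\delta,\qquad R=\lambda N^{-1/2}.
$$
Implicit constants may depend on $p$ and $\kappa$, and $X\les Y$ means $X\lesssim_\epsilon\lambda^\epsilon Y$ for all $\epsilon>0$. For $S\subset\Z^2$, let $\Lambda_p(S)$ be the supremum of $\|f\|_p/\|f\|_2$ over $f$ with spectrum in $S$. Conjecture~\ref{cA} reads
$$
\Lambda_p(\A')^p\lesssim N^{p/2}\lambda^{-2}+N^{(p-2)/4}.
$$
The Cauchy--Schwarz inequality and the divisor bound give
\begin{equation}\label{basic}
\Lambda_p(S_1\cup\dots\cup S_m)\le m^{1/2}\max_i\Lambda_p(S_i),\qquad \Lambda_\infty(S)^2\le\#S,\qquad \#\A'\les N.
\end{equation}
Besides stationary phase and the Stein--Tomas theorem \cite{Stein}, we use two results.

\begin{thm}[Bourgain--Demeter \cite{BD}]\label{dec}
Let $\lambda^{-1}\le\rho\le1$. Suppose that $\widehat{F_j}$ is supported within $O(\lambda\rho^2)$ of an arc of angle $O(\rho)$ of the circle of radius $\lambda$, and that any arc of angle $\rho$ meets $O(1)$ of these arcs. Then $\|\sum F_j\|_6^2\les\sum\|F_j\|_6^2$. This holds on $\R^2$, and consequently on $\T^2$.
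\end{thm}

\begin{thm}[Heath-Brown {\cite[Theorem 1]{HB}}]\label{hb}
Let $\ell\ge3$, and let $\phi\in C^\ell([0,H])$ be real with $0<\mu\le|\phi^{(\ell)}|\le C\mu$. Then
$$
\Big|\sum_{1\le j\le H}e(\phi(j))\Big|\lesssim_{C,\ell,\epsilon}H^{1+\epsilon}\Big(\mu^{\frac1{\ell(\ell-1)}}+H^{-\frac1{\ell(\ell-1)}}+(\mu H^\ell)^{-\frac2{\ell^2(\ell-1)}}\Big).
$$
\end{thm}

\section{Caps with many lattice points}\label{scaps}

\subsection{Counting caps by direction}
Cut $\A$ into disjoint sectors $\theta$ of angle $\sim1/R$, called caps. Each lies in a rectangle of size $O(N^{1/2})\times O(\delta)$. Let $f_\theta$ be the part of $f$ with spectrum in $\theta$. As in \cite[Lemma 2.4]{DG}, Theorem~\ref{dec} and the inequality $\|f_\theta\|_6^6\le\|f_\theta\|_\infty^4\|f_\theta\|_2^2$ give
\begin{equation}\label{L6}
\Lambda_6(S)^6\les L^2\qquad\text{if $S\subset\A'$ has $O(L)$ points in each cap.}
\end{equation}
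A line meets $\A$ in at most two segments of length at most $2N^{1/2}$, so it meets $O(1)$ caps.

Call $\theta$ \emph{poor} if $\#\theta'\le C(1+N^{1/2}\delta)$, with $C$ a large constant, and \emph{rich} otherwise. By Pick's formula, the lattice points of a rich cap lie on a line. Let $d_\theta\in\Z^2$ be its primitive direction. For dyadic $L$ and $q$, a rich cap has \emph{size} $L$ if $L\le\#\theta'<2L$, and \emph{type} $(L,q)$ if moreover $q\le|d_\theta|<2q$. We always write
$$
Q=N^{1/2}/L .
$$
The next lemma refines \cite[Lemma 2.1]{DG}; compare the three-dimensional counts in \cite{GMP}.

\begin{lem}\label{count}
Let $\theta$ have type $(L,q)$. Then $q\lesssim Q$, and the line containing $\theta'$ is at distance $\lambda+O(\delta Q^2/q^2)$ from the origin. Every $k\in\theta'$ makes an angle $O(Q/(qR))$ with the line normal to $d_\theta$. Each direction belongs to $O(1+\delta Q^2/q)$ caps of type $(L,q)$, and there are $O(Q^2)$ caps of size $L$.
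\end{lem}

\begin{proof}
Let $h$ be the distance from the line to the origin, and $t$ the coordinate along the line for which $|k|^2=h^2+t^2$. The extreme points of $\theta'$ satisfy $Lq\lesssim|t_1-t_2|\lesssim N^{1/2}$, so $q\lesssim Q$. They also satisfy $|t_1^2-t_2^2|\lesssim N$, so $|t_1+t_2|\lesssim N/(Lq)$. Hence $|t|\lesssim N^{1/2}Q/q$ on $\theta'$. This gives the bound on the angle, and also $|h^2-\lambda^2|\lesssim NQ^2/q^2$.

Lattice lines of direction $d$ are spaced $1/|d|$ apart, and each meets $O(1)$ caps. This gives the count for one direction. There are $O(q^2)$ directions for each $q$. Summing over $q\lesssim Q$ gives $O(Q^2+\delta Q^3)$ caps, and $\delta Q\lesssim1$ since the caps are rich.
\end{proof}

\subsection{$L^p$ estimates on rich caps}
Let $S(Q_0)$ be the set of lattice points in rich caps with $Q\le Q_0$. This set carries the Knapp examples. We handle it by a bilinear argument, in the spirit of \cite{BBZ,GMP}.

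\begin{lem}\label{knapp}
If $p\ge4$ and $1\le Q_0\le\min(\delta^{-1/2},N^{1/(4p+8)})$, then $\Lambda_p(S(Q_0))^p\lesssim N^{(p-2)/4}$.
\end{lem}

\begin{proof}
By Lemma~\ref{count}, $S(Q_0)$ is covered by lines in $J\lesssim Q_0^2$ directions $d_i$, with $O(1)$ lines in each direction. By \eqref{basic} we may keep one line per direction. Let $\|f\|_2=1$, and write $f=\sum_{i\le J}f_i$ with disjoint spectra on these lines. Each $f_i$ has $O(N^{1/2})$ frequencies, so $\|f_i\|_r^r\lesssim N^{(r-2)/4}\|f_i\|_2^r$ for $r\ge2$. Separating the largest term of the sum,
$$
|f|^p\lesssim\sum_i|f_i|^p+J^p\sum_{i\ne j}|f_if_j|^{p/2}.
$$
The modulus $|f_i|$ depends only on $d_i\cdot x$. For $i\ne j$, the map $x\mapsto(d_i\cdot x,d_j\cdot x)$ preserves Haar measure on $\T^2$. Thus $\int|f_if_j|^{p/2}=\int|f_i|^{p/2}\int|f_j|^{p/2}\lesssim N^{(p-4)/4}$. The lemma follows since $J^{p+2}\lesssim N^{1/2}$.
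\end{proof}

The following estimate improves \eqref{L6} when the mass is spread over many caps.

\begin{lem}\label{refined}
Let $\delta\le\lambda^{-1/3}$ and $q>\delta Q^2$. Let $f$ have spectrum in caps of type $(L,q)$, with $\|f\|_2\le1$ and $\|f_\theta\|_2^2\le1/J$ for all $\theta$. Then
$$
\|f\|_6^6\les1+\frac{L^2}J\Big(1+\frac{Q^4}R\Big).
$$
\end{lem}

\begin{proof}
By Lemma~\ref{count}, we may assume that the directions $d_\theta$ are pairwise non-parallel. Their angles are then $\gtrsim q^{-2}$ apart. Fix $k_\theta\in\theta'$. Since $Q^2\le N\le R$, we have $Q/(qR)\lesssim q^{-2}$. Lemma~\ref{count} then shows that
\begin{equation}\label{sep}
\text{a sector of angle $Q^{-2}$ contains $O(1)$ of the points $k_\theta$.}
\end{equation}
Let $\sigma=\min(1,R/Q^4)$, so that $\sigma\ge1/R$. Group the caps into $O(1/\sigma)$ sectors $\tau$ of angle $\sim\sigma$, and set
$$
f_\tau=\sum_{\theta\subset\tau}f_\theta,\qquad G_\tau=\sum_{\theta\subset\tau}|f_\theta|^2,\qquad m_\tau=\|f_\tau\|_2^2 .
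$$

\step{A reverse square function estimate.} We claim that $\|f_\tau\|_6^6\les\int G_\tau^3$.

For $\theta\subset\tau$, all the sets $\theta'-k_\theta$ lie in one rectangle $\Omega$ centered at $0$. Its sides are $\sim N^{1/2}$ in the direction tangent to $\tau$ and $\sim N^{1/2}\sigma$ in the normal direction. Let $\Omega^*$ be the dual rectangle and $\rho=(\sigma/R)^{1/2}$. Then $1/R\le\rho\le Q^{-2}$ and $\lambda\rho^2=N^{1/2}\sigma$. Hence $k_\theta+\Omega$ lies within $O(\lambda\rho^2)$ of an arc of angle $O(\rho)$. Multiply by a Schwartz function adapted to $\Omega^*$ with Fourier support in $\Omega$. By \eqref{sep}, Theorem~\ref{dec} applies and yields, for all coefficients $c_\theta$,
\begin{equation}\label{local}
\frac1{|\Omega^*|}\int_{\Omega^*}\Big|\sum_{\theta\subset\tau}c_\theta e(k_\theta\cdot y)\Big|^6dy\les\Big(\sum_{\theta\subset\tau}|c_\theta|^2\Big)^3 .
\end{equation}

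Write $f_\theta(x)=e(k_\theta\cdot x)F_\theta(x)$, and let $\widehat\zeta$ be a bump function adapted to $\Omega$ and equal to $1$ there. Then $F_\theta(x+y)=\int F_\theta(x+z)\zeta(y-z)\,dz$. There is a probability density $w$ with $|\zeta(y-z)|\lesssim w(z)$ for all $y\in\Omega^*$. For such $y$, Jensen's inequality gives
$$
|f_\tau(x+y)|^6\lesssim\int\Big|\sum_{\theta\subset\tau}F_\theta(x+z)e(k_\theta\cdot x)e(k_\theta\cdot y)\Big|^6w(z)\,dz .
$$
Average over $y\in\Omega^*$ using \eqref{local}, and integrate over $x\in\T^2$. This proves the claim.

\step{Bounding the square function.} The function $|f_\theta|^2-\|f_\theta\|_2^2$ has spectrum in $\Z d_\theta\setminus\{0\}$, and these sets are disjoint. Therefore
$$
\|G_\tau-m_\tau\|_2^2\le\sum_{\theta\subset\tau}\|f_\theta\|_4^4\le2L\sum_{\theta\subset\tau}\|f_\theta\|_2^4\le\frac{2Lm_\tau}J .
$$
Since $0\le G_\tau\le2Lm_\tau$, it follows that $\int G_\tau^3\lesssim m_\tau^3+L^2m_\tau^2/J$.

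\step{Summing over sectors.} By Theorem~\ref{dec} with $\rho=\sigma$ and H\"older's inequality,
$$
\|f\|_6^2\les\sum_\tau\Big(m_\tau+(L^2/J)^{1/3}m_\tau^{2/3}\Big)\lesssim1+\Big(\frac{L^2}{J\sigma}\Big)^{1/3}.\qedhere
$$
\end{proof}

\subsection{Truncated norms}
For $1\le K\le\infty$, let $\|f\|_{p,K}=\|\min(|f|,K^{1/2})\|_p$. This quantity satisfies the triangle inequality.

\begin{prop}\label{rich}
Let $\delta\le\lambda^{-1/3}$ and $8\le p\le12$. Let $f$ have spectrum in rich caps of size $L$, with $\|f\|_2\le1$, and put $K_L=\min(K,N/L)$. Then
$$
\|f\|_{p,K}^p\les K_L^{\frac{p-8}2}\Big(K_L+\frac{N^{3/2}\delta}L\Big)+\frac{N^{(p-2)/4}}Q .
$$
\end{prop}

\begin{proof}
By Lemma~\ref{count}, $\|f\|_\infty^2\lesssim Q^2L=N/L$, so we may replace $K$ by $K_L$. At a logarithmic cost, all the caps have the same type $(L,q)$.

\step{The case $q\le\delta Q^2$.} There are $O(q\delta Q^2)=O(\delta^2Q^4)$ caps. By \eqref{L6},
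$$
\|f\|_{p,K_L}^p\le K_L^{\frac{p-8}2}\|f\|_\infty^2\|f\|_6^6\les K_L^{\frac{p-8}2}\delta^2Q^4L^3=K_L^{\frac{p-8}2}\frac{(N\delta)^2}L .
$$
This suffices because $N^{1/2}\delta\le1$.

\step{The case $q>\delta Q^2$.} Sort the caps dyadically by $\|f_\theta\|_2^2$, putting all values below $Q^{-2}$ in one class. At a logarithmic cost, $f$ then involves $O(J)$ caps, each with $\|f_\theta\|_2^2\le1/J$, where $1\le J\lesssim Q^2$. Hence $\|f\|_\infty^2\lesssim JL$, and Lemma~\ref{refined} gives
\begin{align*}
\|f\|_{p,K_L}^p&\lesssim\min(K_L,JL)^{\frac{p-6}2}\|f\|_6^6\\
&\les K_L^{\frac{p-6}2}+\frac{L^2}J(JL)^{\frac{p-6}2}+\frac{L^2Q^4}{JR}\,JL\,K_L^{\frac{p-8}2}.
\end{align*}
The second term is $\lesssim L^{\frac p2-1}Q^{p-8}=N^{\frac{p-2}4}Q^{\frac p2-7}$, and $\frac p2-7\le-1$. In the third term, $L^3Q^4/R=N^{3/2}\delta/L$.
\end{proof}

\section{The kernel attached to an arc}\label{skernel}

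\subsection{Near and far parts}\label{ssetup}
Let $\omega(s)=(\cos s,\sin s)$. Consider an arc $\{|s-s_0|\le\sigma/2\}$ and a parameter $T$, where
$$
\lambda^{-1/2}\le\sigma\ll1,\qquad 1/\sigma\le T\le\lambda .
$$
Fix a smooth $\psi\ge0$, supported in $(-1,1)$ and equal to $1$ on $[-\frac34,\frac34]$. Fix a radial Schwartz function $\chi\ge0$, with $\chi\ge1$ on $B(0,2)$ and $\widehat\chi$ supported in $B(0,1)$. The multiplier
$$
W(\xi)=\lambda T\int\chi\big(T(\xi-\lambda\omega(s))\big)\,\psi\Big(\frac{s-s_0}\sigma\Big)ds
$$
is nonnegative, and $W\ge1$ on the part of $\A_{\lambda,1/T}$ above the arc. By Poisson summation,
$$
\Psi(x):=\sum_{k\in\Z^2}W(k)e(k\cdot x)=\sum_{m\in\Z^2}\check W(x+m),\qquad \check W(x)=\frac\lambda T\,\widehat\chi\Big(\frac xT\Big)I(x),
$$
where $I(x)=\int e(\lambda x\cdot\omega(s))\psi(\frac{s-s_0}\sigma)\,ds$. With $\omega_0=\omega(s_0)$ and $\omega_0^\perp=\omega(s_0+\frac\pi2)$, set
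$$
z(x)=(\lambda\sigma\,x\cdot\omega_0^\perp,\ \lambda\sigma^2\,x\cdot\omega_0),\qquad \Gamma(u)=\Big(\frac{\sin\sigma u}\sigma,\ \frac{\cos\sigma u-1}{\sigma^2}\Big).
$$
Then $I(x)=\sigma e(\lambda x\cdot\omega_0)\int e(z(x)\cdot\Gamma(u))\psi(u)\,du$. The curve $\Gamma$ is smooth and has curvature $\sim1$, uniformly in $\sigma$. Stationary phase gives
\begin{equation}\label{decay}
\Big|\int e(z\cdot\Gamma(u))\psi(u)\,du\Big|\lesssim(1+|z|)^{-1/2}.
\end{equation}
More precisely, if $|z(x)|\ge1$ and $x=\pm|x|\omega(s)$ with $|s-s_0|\le\frac\pi2$, then
\begin{equation}\label{asym}
I(x)=\frac{e(\pm(\lambda|x|-\frac18))}{(\lambda|x|)^{1/2}}\,\psi\Big(\frac{s-s_0}\sigma\Big)+O\big(\sigma|z(x)|^{-3/2}\big).
\end{equation}

Let $\varphi(x)=\varphi_0(z(x)/(\lambda\sigma))$, where $\varphi_0$ is a bump function equal to $1$ on $B(0,1)$ and supported in $B(0,2)$. Write $\Psi=\Psi_{\rm near}+\Psi_{\rm far}$, where $\Psi_{\rm near}$ is the periodization of $\varphi\check W$.

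\begin{lem}\label{far}
For each $\ell\ge3$ there is $\sigma_\ell>0$ such that, if $\sigma\le\sigma_\ell$,
$$
\|\Psi_{\rm far}\|_\infty\les_\ell1+\sigma(\lambda T)^{1/2}\Delta(\sigma T),
$$
where
$$
\Delta(H)=(\lambda\sigma H^{1-\ell})^{\frac1{\ell(\ell-1)}}+H^{-\frac1{\ell(\ell-1)}}+(\lambda\sigma H)^{-\frac2{\ell^2(\ell-1)}}.
$$
\end{lem}

\begin{proof}
For $H\ge1$, the region $|z(y)|\lesssim\lambda\sigma H$ contains $O(H^2/\sigma)$ points of $x+\Z^2$. Summing over dyadic $1\le H\lesssim T$, the error in \eqref{asym} contributes
$$
\lesssim\frac\lambda T\sum_HH^2(\lambda\sigma H)^{-3/2}\lesssim(\lambda\sigma^3T)^{-1/2}\le1 .
$$
Decompose the main term smoothly into pieces with a fixed sign $\pm$ and $|y|\sim H/\sigma$, where $H$ is dyadic and $1\lesssim H\lesssim\sigma T$. Each piece has the form
$$
\frac{(\lambda\sigma)^{1/2}}{TH^{1/2}}\,\Sigma_H,\qquad \Sigma_H=\sum_{y\in x+\Z^2}b(y)e(\pm\lambda|y|).
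$$
The amplitude $b$ is supported where $|y|\sim H/\sigma$ and $|s-s_0|\le\sigma$. It satisfies $|b|\lesssim1$, $|\partial_{\omega_0^\perp}b|\lesssim1/H$ and $|\partial_{\omega_0}b|\lesssim\sigma/H$. It suffices to prove
\begin{equation}\label{SH}
|\Sigma_H|\les\frac{H^2}\sigma\,\Delta(H),
\end{equation}
because each of the three terms of $H^{3/2}\Delta(H)$ increases with $H$. We may assume that $H$ is larger than a constant, since otherwise \eqref{SH} is trivial.

We sum along a lattice direction which is close to radial. Let $v$ be a lattice point nearest to $100\sigma^{-1}\omega(s_0+4\sigma)$, so that $|\partial_vb|\lesssim1/H$. With $H'=\lfloor cH\rfloor$ and $c$ a small constant,
$$
\Sigma_H=\frac1{H'}\sum_{y\in x+\Z^2}\ \sum_{j=1}^{H'}b(y+jv)\,e(\pm\lambda|y+jv|).
$$
Only $O(H^2/\sigma)$ values of $y$ contribute. For these, the segment $y+[0,H']v$ stays at distance $\sim H/\sigma$ from the origin and in the sector $|s-s_0|\le2\sigma$. Its points therefore make an angle between $\sigma$ and $7\sigma$ with the line $\R v$. In orthonormal coordinates $(y_1,y_2)$ with first axis $\R v$, we have $|y_1|\sim H/\sigma$ on the segment, while $y_2$ is constant and $|y_2|\sim H$. Differentiate the expansion
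$$
(y_1^2+y_2^2)^{1/2}=|y_1|+\frac{y_2^2}{2|y_1|}-\cdots
$$
term by term. For $\sigma\le\sigma_\ell$ this gives
$$
\Big|\frac{d^\ell}{dt^\ell}\lambda|y+tv|\Big|\sim_\ell\lambda|v|^\ell y_2^2|y_1|^{-\ell-1}\sim\lambda\sigma H^{1-\ell},\qquad 0\le t\le H'.
$$
By Theorem~\ref{hb} and summation by parts, the inner sum is $\les H\Delta(H)$. This proves \eqref{SH}.
\end{proof}

\subsection{Large values}
Suppose that $\|f\|_2\le1$ and that $W\ge1$ on the spectrum of $f$. Let $E=\{|f|>t\}\subset\T^2$ and $g=\mathbf 1_Ef/|f|$. By the Cauchy--Schwarz inequality,
$$
t^2|E|^2\le|\langle f,g\rangle|^2\le\sum_kW(k)|\widehat g_k|^2=\langle\Psi*g,g\rangle .
$$
The far part contributes at most $\|\Psi_{\rm far}\|_\infty|E|^2$. Consequently
\begin{equation}\label{HM}
t^2|E|^2\le2\,|\langle\Psi_{\rm near}*g,g\rangle|\qquad\text{if }t^2\ge2\|\Psi_{\rm far}\|_\infty .
\end{equation}

\begin{prop}\label{top}
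Let $6<p<\infty$ and $\delta>\lambda^{-a(p)+\kappa}$. Then $\#\A'\lesssim N$. Moreover, there are $c=c(p,\kappa)>0$ and $K\in[\lambda^{13/20},N]$ such that
\begin{equation}\label{Kgain}
K^{\frac{p-6}2}(1+N^3\lambda^{-2})\lesssim\lambda^{-c}N^{p/2}\lambda^{-2},
\end{equation}
and such that every $f$ with spectrum in $\A'$ and $\|f\|_2\le1$ satisfies
\begin{equation}\label{split}
\|f\|_p^p\lesssim N^{p/2}\lambda^{-2}+\|f\|_{p,K}^p .
\end{equation}
\end{prop}

\begin{proof}
Write $\delta=\lambda^{-\alpha}$ and $\alpha_*=\max(\alpha,\frac13)$. Let $K=\lambda^{\frac12+\frac9{20}\alpha_*+\epsilon_0}$, with $\epsilon_0>0$ small in terms of $p$ and $\kappa$. If $\alpha\le\frac13$, then $K\le N\lambda^{\epsilon_0-1/60}$ and $N^3\ge\lambda^2$, which gives \eqref{Kgain}. If $\alpha\ge\frac13$, then $N^3\lambda^{-2}=\lambda^{1-3\alpha}\le1$ and $K/N=\lambda^{\epsilon_0-(10-29\alpha)/20}$. Then \eqref{Kgain}, and with it $K\le N$, follows from
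$$
\frac{(p-6)(10-29\alpha)}{40}-(3\alpha-1)=\frac{29p-54}{40}\,(a(p)-\alpha)>0 .
$$

Cutting $\A$ into $O(1)$ pieces, we may assume that $\delta\le\sigma_5$ and that we work above one arc of angle $\sigma=\sigma_5$. Lemma~\ref{far} with $\ell=5$ and $T=1/\delta$ gives
$$
\|\Psi_{\rm far}\|_\infty\les\lambda^{\frac{11}{20}}T^{\frac3{10}}+\lambda^{\frac12}T^{\frac9{20}}+(\lambda T)^{\frac{12}{25}}\lesssim\lambda^{-\epsilon_0}K .
$$
The number of lattice points is therefore at most $\Psi(0)\lesssim N+K\lesssim N$.

By the Stein--Tomas theorem and scaling, convolution with $I$ maps $L^{6/5}(\R^2)$ to $L^6(\R^2)$ with norm $O(\lambda^{-2/3})$. Multiplying the kernel by $\varphi(x)\widehat\chi(\delta x)$ preserves this bound, since that function has a Fourier transform of $L^1$ norm $O(1)$. The new kernel has bounded support, so the bound passes to $\T^2$. Hence $|\langle\Psi_{\rm near}*g,g\rangle|\lesssim\lambda^{1/3}\delta|E|^{5/3}$, and \eqref{HM} gives
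$$
|\{|f|>t\}|\lesssim N^3\lambda^{-2}t^{-6}\qquad\text{for }t^2\gtrsim K .
$$
Integrating against $t^{p-1}dt$ up to $\|f\|_\infty\lesssim N^{1/2}$ proves \eqref{split}.
\end{proof}

\section{Crossing the line $\delta=\lambda^{-1/3}$}\label{sproofs}

\subsection{The conjecture on the projector}
Suppose that $\Lambda_p(\A'_{\lambda',\delta_0})\lesssim\lambda^{\frac12-\frac2p}\delta_0^{\frac12}$ whenever $|\lambda'-\lambda|\le1$. Covering $\A_{\lambda,\delta}$ by $O(\delta/\delta_0)$ such annuli and using \eqref{basic}, we get the same bound with any $\delta\ge\delta_0$ in place of $\delta_0$. We may thus assume $\delta\le\lambda^{-\frac{p-6}{p+2}}$ in part (i) of Theorem~\ref{mainA}, and $\delta\le\lambda^{-1/3}$ in part (ii). We may also assume that $\kappa$ is small. Below, $f$ has spectrum in $\A'$ and $\|f\|_2\le1$.

\begin{proof}[Proof of Theorem~\ref{mainA}(i)]
Lemma~\ref{knapp} handles $S(Q_0)$, with $Q_0$ a sufficiently small power of $\lambda$. By \eqref{L6} and Lemma~\ref{count}, the rich caps of size $L$ contribute to $\|f\|_p^p$ at most
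$$
\les L^2(N/L)^{\frac{p-6}2}=N^{\frac{p-2}4}Q^{-\frac{10-p}2}.
$$
For $Q>Q_0$ this saves a power of $\lambda$, which absorbs the $\epsilon$ loss and the sum over $L$.

Now let $f$ have spectrum in poor caps. By \eqref{L6}, $\|f\|_6^6\les1+N^3\lambda^{-2}$. If $\delta\le\lambda^{-1/3}$, then $\|f\|_p^p\les N^{\frac{p-6}2}=N^{\frac{p-2}4}N^{-\frac{10-p}4}$, and $N\ge\lambda^\kappa$. If $\delta>\lambda^{-1/3}$, combine $\|f\|_{p,K}^p\le K^{\frac{p-6}2}\|f\|_6^6$ with Proposition~\ref{top}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainA}(ii)]
Take $K$ from Proposition~\ref{top} and $Q_0=\lambda^{1/200}$. First let $10\le p\le12$. Apply Lemma~\ref{knapp} to $S(Q_0)$, Proposition~\ref{rich} to the other rich caps, and \eqref{L6} to the poor caps, which now have $O(1)$ points. The triangle inequality gives, for every $\epsilon>0$,
\begin{equation}\label{trunc}
\|f\|_{p,K}^p\lesssim_\epsilon N^{\frac{p-2}4}+\lambda^\epsilon K^{\frac{p-8}2}\big(K+N^{3/2}\delta\big).
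\end{equation}
This extends to $p>12$, because $\|f\|_{p,K}^p\le K^{\frac{p-12}2}\|f\|_{12,K}^{12}$ and $N^{5/2}\le\lambda^{5/3}\le K^3$.

Put $X=K/N$ and $Y=N^{1/2}\delta\le1$. Then $N^{p/2}\lambda^{-2}=N^{\frac{p-6}2}Y^2$, and \eqref{Kgain} gives $X^{\frac{p-6}2}\lesssim\lambda^{-c}Y^2$. Since $\frac{p-8}{p-6}\ge\frac12$, we also have $X^{\frac{p-8}2}\lesssim\lambda^{-c/2}Y$. Therefore
$$
K^{\frac{p-8}2}\big(K+N^{3/2}\delta\big)=N^{\frac{p-6}2}\big(X^{\frac{p-6}2}+X^{\frac{p-8}2}Y\big)\lesssim\lambda^{-c/2}N^{p/2}\lambda^{-2}.
$$
Together with \eqref{split} and \eqref{trunc}, this completes the proof.
\end{proof}

\subsection{The conjecture on the kernel}
\begin{proof}[Proof of Theorem~\ref{mainB}]
By Proposition~\ref{top}, $f=c'N^{-1/2}\Phi_{\lambda,\delta}$ has $\|f\|_2\le1$ for a small constant $c'$. Conjecture~\ref{cB} with $\epsilon$ loss at the exponent $6$, proved in \cite[Theorem 1.4]{DG}, states that $\|f\|_6^6\les1+N^3\lambda^{-2}$. Now \eqref{Kgain} and \eqref{split} give $\|f\|_p^p\lesssim N^{p/2}\lambda^{-2}$, that is, $\|\Phi_{\lambda,\delta}\|_p\lesssim\lambda^{1-2/p}\delta$.
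\end{proof}

\section{Crossing the line $p=10$}\label{ssparse}

In this section $0<\kappa\le10^{-3}$ and
\begin{equation}\label{range}
\lambda^{-\frac12+\kappa}\le\delta\le\lambda^{-\frac13-\kappa},\qquad \ell=\lceil1/\kappa\rceil+2,\qquad \beta=\ell^{-3},\qquad \eta=\frac{\kappa\beta}{10}.
\end{equation}
Note that $\eta\ge\kappa^4/11$.

\subsection{Separated sets of frequencies}
For a set with $O(1)$ points in each cap, \eqref{basic} and \eqref{L6} give $\Lambda_{10}^{10}\les N^2$. We improve this by a power.

\begin{prop}\label{sparse}
If $B\subset\A'$ is $3N^{1/2}$-separated, then $\Lambda_{10}(B)^{10}\les N^2\lambda^{-2\eta}$.
\end{prop}

\begin{proof}
\step{Selection of arcs.} No three points of $B$ are collinear, so any three span a triangle of area at least $\frac12$. A triangle with vertices in a sector of $\A$ of angle $\rho$ has area $O(\lambda^2\rho^3+N\rho)$, and $N\le\lambda^{2/3}$. As in Jarn\'ik's argument \cite{Jar}, it follows that
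\begin{equation}\label{jarnik}
\text{a sector of angle $\rho$ contains $O(1+\rho\lambda^{2/3})$ points of $B$.}
\end{equation}

Let $\gamma=\frac{1+\kappa}2$ and $\Theta=N\lambda^{-\kappa/4}\ge\lambda^{\frac12+\frac{3\kappa}4}$. Go through the dyadic sectors $\tau$ with angle $\sigma\in[\lambda^{-1/2},\sigma_\ell]$, from the smallest angle to the largest. Whenever $\tau$ contains at least $n=\Theta\sigma^\gamma$ of the remaining points of $B$, remove all of them and call the removed set $B_\tau$. At the end, $O(\Theta)$ points remain. By \eqref{basic} and \eqref{L6}, they form a set with $\Lambda_{10}^{10}\les\Theta^2\le N^2\lambda^{-2\eta}$.

Each removed set satisfies the Frostman condition
\begin{equation}\label{frost}
\text{a sector of angle $\rho\le\sigma$ contains $O(1+n(\rho/\sigma)^\gamma)$ points of $B_\tau$.}
\end{equation}
Indeed, for $\rho\lesssim\lambda^{-1/2}$ this follows from \eqref{jarnik}, since then $\rho\lambda^{2/3}\lesssim\Theta\rho^\gamma$. For larger $\rho$, cover the sector by $O(1)$ dyadic sectors of comparable angle that were examined before $\tau$. In particular $\#B_\tau\sim n$. From $\sigma\ge\lambda^{-1/2}$ and \eqref{jarnik} we also get
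\begin{equation}\label{nsize}
n^2\ge\lambda^{1+\kappa}\sigma,\qquad n\lesssim\sigma\lambda^{2/3}.
\end{equation}
We will show that
\begin{equation}\label{onearc}
\Lambda_{10}(B_\tau)^{10}\les n^2\lambda^{-2\eta}.
\end{equation}
Fix $f$ with spectrum in $B_\tau$ and $\|f\|_2\le1$, and define $t$ by $t^2=n\lambda^{-\eta}$.

\step{Choice of the thicker annulus.} Use the construction of Section~\ref{ssetup} for the arc $\tau$, with $T$ defined by
$$
\lambda\sigma^2T=n^2\lambda^\beta .
$$
By \eqref{nsize}, $\sigma T\ge\lambda^\kappa$ and $T\lesssim\lambda^{\frac13+\beta}$. Hence $1/\sigma\le T\le1/\delta$, and $W\ge1$ on $B_\tau$. We have $(\sigma T)^{\ell-2}\ge\lambda$, $\kappa\ge1/\ell$ and $\lambda\sigma\ge\lambda^{1/2}$, so each term of $\Delta(\sigma T)$ is at most $\lambda^{-\beta}$. Lemma~\ref{far} gives $\|\Psi_{\rm far}\|_\infty\les1+n\lambda^{-\beta/2}$. Thus \eqref{HM} applies at the height $t$.

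\step{The level set is sparse at small scales.} We have $|f(x)|=|F(z(x))|$, where
$$
F(z)=\sum_{k\in B_\tau}\widehat f_k\,e(\xi_k\cdot z),\qquad \xi_k=\Big(\frac{k\cdot\omega_0^\perp}{\lambda\sigma},\ \frac{k\cdot\omega_0-\lambda}{\lambda\sigma^2}\Big).
$$
Write $k=|k|\omega(s_0+\sigma u_k)$ with $|u_k|\le\frac12$. Since $\delta\le\sigma$, we have $\xi_k=\Gamma(u_k)+O(1/(\lambda\sigma))$. Let $U=\{z\in\R^2:|F(z)|>t\}$, and
$$
m(r)=\sup_{z_0}|U\cap B(z_0,r)|,\qquad M=\max_r\,r^{-1/2}m(r),
$$
the maximum being over dyadic $1\le r\le\lambda\sigma$. A dyadic decomposition shows that, for every $z$,
\begin{equation}\label{pot}
\int_{U\cap B(z,2\lambda\sigma)}(1+|z-z'|)^{-1/2}dz'\lesssim M\log\lambda .
\end{equation}
We claim that $M\les\lambda^{3\eta/\kappa}$. The proof uses the classical link between circular means and energy integrals \cite{Mat}.

Let $1\le r\le\lambda\sigma$, $V=U\cap B(z_0,r)$ and $Z(\xi)=\int_V\frac{\overline{F(z)}}{|F(z)|}e(\xi\cdot z)\,dz$. Then $t|V|\le\sum_k\widehat f_kZ(\xi_k)$, so $t^2|V|^2\le\sum_k|Z(\xi_k)|^2$. Let $w_r(\xi)=r^2(1+r|\xi|)^{-10}$. Since $Z$ has Fourier support in a disc of radius $r$, we have
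$$
|Z(\xi_k)|^2\lesssim(|Z|^2*w_r)(\Gamma(u))\qquad\text{for }|u-u_k|\le\frac1{4r}.
$$
By \eqref{frost}, these intervals of $u$ overlap $O(1+nr^{-\gamma})$ times. Using \eqref{decay} and $|\widehat{w_r}|\lesssim1$, we find
\begin{align*}
t^2|V|^2&\lesssim r(1+nr^{-\gamma})\int(|Z|^2*w_r)(\Gamma(u))\,\psi(u)\,du\\
&\lesssim r(1+nr^{-\gamma})\iint_{V\times V}(1+|z-z'|)^{-1/2}dz\,dz' .
\end{align*}
By \eqref{pot}, the double integral is $O(|V|M\log\lambda)$. By \eqref{nsize}, $r^{1/2}\le n\lambda^{-\kappa/2}$. Therefore
$$
r^{-1/2}m(r)\lesssim\lambda^\eta\big(\lambda^{-\kappa/2}+r^{-\kappa/2}\big)M\log\lambda .
$$
If $M>0$, take $r$ attaining the maximum and divide by $M$. As $\eta<\kappa/2$, this forces $r\les\lambda^{2\eta/\kappa}$. Hence $M\le\pi r^{3/2}\les\lambda^{3\eta/\kappa}$, as claimed.

\step{The estimate on one arc.} By \eqref{decay}, $|\varphi\check W(x)|\lesssim\frac{\lambda\sigma}T(1+|z(x)|)^{-1/2}$, and this function vanishes for $|z(x)|\ge2\lambda\sigma$. Also $dz=\lambda^2\sigma^3dx$. For $E=\{|f|>t\}\subset\T^2$, the bounds \eqref{HM} and \eqref{pot} thus give
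$$
t^2|E|\lesssim\frac{\lambda\sigma}T\cdot\frac{M\log\lambda}{\lambda^2\sigma^3}=\frac{M\log\lambda}{n^2\lambda^\beta}.
$$
Since $3\eta/\kappa=3\beta/10$, we obtain $|E|\les n^{-3}\lambda^{-\beta/2}$. Finally, $\|f\|_\infty^2\lesssim n$, and $\|f\|_6\les1$ by \eqref{L6}. Hence
$$
\|f\|_{10}^{10}\lesssim n^5|E|+t^4\|f\|_6^6\les n^2\lambda^{-2\eta},
$$
which is \eqref{onearc}.

\step{Summing over arcs.} There are $O(\log\lambda)$ values of $\sigma$, so we may fix one. The number $J$ of selected sectors of angle $\sigma$ satisfies $J\les N/n$. As $\delta\le\lambda\sigma^2$, each lies in a rectangle of size $O(\lambda\sigma)\times O(\lambda\sigma^2)$. Let $\Pi_\tau$ be a smooth Fourier multiplier adapted to this rectangle and equal to $1$ on it. These operators are uniformly bounded on every $L^p$.

The map $(h_\tau)\mapsto\sum\Pi_\tau h_\tau$ has norm $\les1$ from $\ell^2(L^6)$ to $L^6$, by Theorem~\ref{dec}. It has norm $O(J^{1/2})$ from $\ell^2(L^\infty)$ to $L^\infty$. By interpolation, its norm from $\ell^2(L^{10})$ to $L^{10}$ is $\les J^{1/5}$. With \eqref{onearc},
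$$
\Lambda_{10}\Big(\bigcup_\tau B_\tau\Big)^{10}\les J^2n^2\lambda^{-2\eta}\les N^2\lambda^{-2\eta}.\qedhere
$$
\end{proof}

\subsection{End of the proof}
\begin{proof}[Proof of Theorem~\ref{mainA}(iii)]
After decreasing $c_0$, we may assume $\kappa\le10^{-3}$. Since $\frac13+10^{-3}<\frac{20}{59}\le a(p)$, part (ii) covers $\delta\ge\lambda^{-\frac13-\kappa}$. So assume \eqref{range}, and let $10\le p\le10+\eta$. Put $Q_0=\lambda^{1/200}$ and $L_1=\lambda^{\eta/4}$. By Lemma~\ref{knapp}, it suffices to treat $S=\A'\setminus S(Q_0)$.

The lattice points in caps with at most $L_1$ points can be split into $O(L_1)$ sets that are $3N^{1/2}$-separated. By \eqref{basic} and Proposition~\ref{sparse}, they form a set with
$$
\Lambda_{10}^{10}\les L_1^5N^2\lambda^{-2\eta}\le N^2\lambda^{-\eta/2}.
$$
The other caps meeting $S$ are rich, with $L\gtrsim L_1$ and $Q>Q_0$. For each size $L$, Proposition~\ref{rich} with $K=\infty$ gives
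$$
\Lambda_{10}^{10}\les N^2L^{-2}+N^2Q^{-1}\lesssim N^2\lambda^{-\eta/2}.
$$
Thus $\Lambda_{10}(S)^{10}\les N^2\lambda^{-\eta/2}$. Interpolating with $\Lambda_\infty(S)^2\les N$,
$$
\Lambda_p(S)^p\les N^{\frac{p-2}4}N^{\frac{p-10}4}\lambda^{-\eta/2}\le N^{\frac{p-2}4}\lambda^{-\eta/4}.
$$
The factor $\lambda^{-\eta/4}$ absorbs the $\epsilon$ loss, and $\eta\ge\kappa^4/11$.
\end{proof}

\end{document}
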